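\documentclass{amsart}

\RequirePackage{amsmath}
\RequirePackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Zl}{\Z_{\ell}}
\newcommand{\Ga}{\mathbf{G}_{a}}
\newcommand{\Gm}{\mathbf{G}_{m}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\GS}{G_{\Sigma}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Olm}{\O_{\lambda}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Alm}{\A_{\lambda}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\fl}{\mathfrak{l}}
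\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rhob}{\bar{\rho}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Bounded obstructions in weight one]{Bounded obstructions for modular deformation problems of weight one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of weight one. For all but finitely many primes $\lambda$ of its coefficient field, the obstruction module of the associated deformation problem is cyclic, of some length $m_{\lambda}$. We show that the primes with $m_{\lambda} \geq m$ have upper density $O(m^{-\kappa})$ for some $\kappa > 0$. Outside a set of primes of arbitrarily small density, the universal deformation ring is therefore a hypersurface of bounded multiplicity. We bound the number of Hida families congruent to $f$ in the same sense. In weight two we bound $m_{\lambda}$ for all but finitely many $\lambda$.
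\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Let $f = \sum a_{n}q^{n}$ be a cuspidal newform of weight $k \geq 1$, level $N$ and character $\omega$. Let $K$ be a number field containing the $a_{n}$, with ring of integers $\O$. Fix a finite set $S$ of places of $\Q$ containing $\infty$ and the primes dividing $N$. For a prime $\lambda$ of $K$ above $\ell$, put $\Sigma = S \cup \{\ell\}$ and let $\GS$ be the Galois group of the largest extension of $\Q$ unramified outside $\Sigma$. Attached to $f$ is a representation
$$\rho_{\lambda} : \GS \to \GL_{2}\Olm.$$
For almost all $\lambda$, the prime $\ell$ is odd and unramified in $K$ and the reduction $\rhob_{\lambda}$ is absolutely irreducible. We then write $R_{\lambda}$ for the universal deformation ring of $\rhob_{\lambda}$, and we call $H^{2}(\GS,\ad \rho_{\lambda})$ the {\it obstruction module}. When it vanishes, $R_{\lambda}$ is a power series ring in three variables over $\Olm$.

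Answering a question of Mazur, Weston \cite{Weston} showed that for $k \geq 3$ the obstruction module vanishes for almost all $\lambda$. For $k=2$ he showed this apart from the primes with $a_{\ell}^{2} \equiv \omega(\ell) \pmod{\lambda}$. His argument rests on the vanishing of a Selmer group which, for $k=1$, has corank one: it contains a Stark unit. The obstruction is then governed by the $\ell$-adic logarithm of this unit, and one needs to control that logarithm as $\ell$ varies. Our main result is the following.

\begin{mainthm} \label{mt1}
Suppose that $k=1$. For almost all $\lambda$ there is an integer $m_{\lambda} \geq 0$ such that
\begin{equation} \label{eq:main}
H^{2}(\GS,\ad \rho_{\lambda}) \cong \O/\lambda^{m_{\lambda}}, \qquad
R_{\lambda} \cong \Olm[[T_{1},T_{2},T_{3},T_{4}]]/(g_{\lambda}),
\end{equation}
where $g_{\lambda} \equiv \ell^{m_{\lambda}}T_{4}$ modulo $(T_{1},\ldots,T_{4})^{2}$. There is a constant $C$, depending only on $f$ and $K$, such that for every $m \geq 2$ the primes $\ell$ lying below some $\lambda$ with $m_{\lambda} \geq m$ have upper density at most
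$$C\left(\frac{\log m}{m}\right)^{1/([K:\Q]+1)}.$$
\end{mainthm}

A ring as in (\ref{eq:main}) has multiplicity at most $m_{\lambda}+1$ and at most $m_{\lambda}+1$ irreducible components. It is a power series ring if $m_{\lambda}=0$. The finiteness of $m_{\lambda}$ comes from the theorem of Baker and Brumer \cite{Brumer}. The quantitative forms of that theorem in \cite{Yu} bound $m_{\lambda}$ only by a power of $\ell$, so the content of Theorem~\ref{mt1} is that no growth in $\ell$ is needed for most primes.

Theorem~\ref{mt1} falls short of the exact analogue of Weston's theorem: we do not prove that $m_{\lambda}=0$ for infinitely many $\lambda$. If the projective image of $\rho_{\lambda}$ has order four, that assertion says that the fundamental unit of a certain real quadratic field has infinitely many non-Wieferich primes. We refer to \cite{BGKK} and \cite{Gras} for what is expected, and to \cite{MaireRougnant} for results conditional on the $abc$ conjecture.

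The same method applies to Hida families. Call $\ell \nmid N$ {\it regular} for $f$ if $X^{2}-a_{\ell}X+\omega(\ell)$ has distinct roots. Each root $\alpha$ gives an ordinary stabilization $f_{\alpha}$, and Bella\"iche and Dimitrov \cite{BD} showed that exactly one Hida family passes through $f_{\alpha}$. We bound the number of families which are congruent to it. By these we mean the minimal primes of the ordinary Hecke algebra of tame level $N$ over $\Olm$, generated by $U_{\ell}$ and the Hecke and diamond operators outside $\Sigma$, which lie in the maximal ideal of $f_{\alpha}$.

\begin{mainthm} \label{mt2}
Suppose that $k=1$ and that $K$ contains the eigenvalues of the Artin representation of $f$. There are $C,\kappa > 0$ with the following property. For every $m \geq 1$, for all regular $\ell$ outside a set of upper density at most $Cm^{-\kappa}$, and for all $\lambda \mid \ell$ and both roots $\alpha$, at most $m$ Hida families of tame level $N$ are congruent to $f_{\alpha}$ modulo $\lambda$.
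\end{mainthm}

In weight two, a short addition to Weston's argument covers the primes which he excludes.

\begin{mainthm} \label{mt3}
Suppose that $k=2$. Then for almost all $\lambda$ the description (\ref{eq:main}) holds with $m_{\lambda} \leq 2[K:\Q]$.
\end{mainthm}

In Section~\ref{s2} we use class field theory to express $m_{\lambda}$ in weight one through linear forms in $\ell$-adic logarithms of units, with algebraic coefficients. In Section~\ref{s3} we bound these forms for most $\ell$. We construct one matrix of algebraic integers, serving all primes in an interval $(x/2,x]$, such that:
\begin{enumerate}
\item its columns are linearly independent;
\item it loses half of its rank modulo a high power of any prime in the interval at which the linear form is small.
\end{enumerate}
The product formula, applied to a maximal minor, then limits the number of such primes. The three theorems are proved in Section~\ref{s4}.

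The idea of letting all the primes of an interval act on a single interpolation determinant, and of building that determinant from Matveev's polynomials, is taken from the preprint \cite{Largest} on prime factors of $a^{n}-b^{n}$ and of Lucas and Lehmer numbers. We claim no novelty for the case of a single logarithm. A related principle is used in \cite{Bachmann}, following Matsusaka, to produce infinitely many non-Wieferich primes to base $2$. To treat several logarithms we differentiate along a hyperplane, as in Baker's method, and apply Philippon's zero estimate \cite{Philippon}. Interpolation determinants are due to Laurent; see \cite{Waldschmidt}.

\subsection*{Notation}

``Almost all'' allows finitely many exceptions. Densities are natural densities in the set of rational primes. We write $\ad \rho$ for the space of endomorphisms of $\rho$, and $\ad^{0}\!\rho$ for its trace zero part. The group $G_{p}$ is a decomposition group at $p$, and Frobenius elements are arithmetic. The $\ell$-adic logarithm is extended to all local units by making it vanish on roots of unity.

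\section{Deformation theory} \label{s2}

\subsection{Cyclic obstruction modules} \label{s21}

In this subsection $k$ is arbitrary and $\lambda$ is as in the introduction, so that $\ell$ is a uniformizer of $\Olm$. Let $\fp$ be the kernel of the map $R_{\lambda} \to \Olm$ given by $\rho_{\lambda}$, and put $\Phi = \fp/\fp^{2}$. For a finite $\Olm$-module $B$, deformations of $\rho_{\lambda}$ to the square zero extension $\Olm \oplus B$ give a natural isomorphism
\begin{equation} \label{eq:tangent}
\Hom_{\Olm}(\Phi,B) \cong H^{1}(\GS,\ad \rho_{\lambda} \otimes B).
\end{equation}

\begin{proposition} \label{prop:ring}
For an integer $m \geq 0$, one has $H^{2}(\GS,\ad \rho_{\lambda}) \cong \O/\lambda^{m}$ if and only if $\Phi \cong \Olm^{3} \oplus \O/\lambda^{m}$. In that case
$$R_{\lambda} \cong \Olm[[T_{1},\ldots,T_{4}]]/(g), \qquad g \equiv \ell^{m}T_{4} \pmod{(T_{1},\ldots,T_{4})^{2}}.$$
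\end{proposition}
\begin{proof}
Put $h^{i} = \dim H^{i}(\GS,\ad \rhob_{\lambda})$. Since $\ell$ is odd, $\GS$ has $\ell$-cohomological dimension at most two. The cohomology of $\ad \rho_{\lambda} \otimes B$ is therefore computed by $C^{\bullet} \otimes B$, where $C^{0} \to C^{1} \to C^{2}$ is a complex of free $\Olm$-modules of ranks $h^{0},h^{1},h^{2}$. Here $h^{0}=1$, and the first differential is zero because the scalars are invariant. As $\rhob_{\lambda}$ is odd, the Euler characteristic formula gives $h^{1}-h^{2}=3$. If $\delta$ is the second differential, then the obstruction module is $\coker \delta$, while by (\ref{eq:tangent}) $\Phi$ is the cokernel of the transpose of $\delta$. The equivalence follows from the theory of elementary divisors.

The ring $R_{\lambda}$ is a quotient of a power series ring in $h^{1}$ variables over $\Olm$, and the kernel of any such presentation is generated by at most $h^{2}$ elements; see \cite{Mazur} and \cite[Theorem 2.4]{Boeckle}. If $m=0$, then $h^{2}=0$ and we take $g=T_{4}$. If $m>0$, then $h^{1}=4$ and $h^{2}=1$. Send $T_{1},\ldots,T_{4}$ to elements of $\fp$ lifting generators of the four summands of $\Phi$. The kernel is generated by one series $g$ without constant term. Its linear part generates the module of relations of $\Phi$, so it is a unit multiple of $\ell^{m}T_{4}$.
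\end{proof}

\begin{remark} \label{rmk:mult}
A power series ring over $\Olm$ is a regular local ring. A series containing the term $\ell^{m}T_{i}$ has order at most $m+1$ in it, and so has at most $m+1$ irreducible factors. This gives the bounds on the multiplicity and on the number of components stated in the introduction.
\end{remark}

\subsection{Units} \label{s22}

Now let $k=1$. By \cite{DeligneSerre}, the $\rho_{\lambda}$ come from one odd, absolutely irreducible representation $\rho$ with finite image. It can be realized over $K$, because complex conjugation $c$ has distinct rational eigenvalues. Let $H$ be the field cut out by $\ad \rho$, and put $G = \Gal(H/\Q)$ and $U = \O_{H}^{\times}$. Fix a $G$-stable $\O$-lattice $\A \subseteq \ad \rho$. By Dirichlet's unit theorem,
$$\dim_{K} \Hom_{G}(\ad \rho, U \otimes K) = \dim (\ad \rho)^{c=1} - \dim (\ad \rho)^{G} = 1.$$
Fix a $G$-equivariant map $\varphi : \A \to U \otimes \O$ spanning this space.

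We discard finitely many $\lambda$, so as to assume the following. The prime $\ell$ is odd, is not in $S$, and is unramified in $H$ and $K$. It does not divide $\#G$, the class number of $H$, the order of the torsion of $U$, or $\mathrm{N}v-1$ for any finite place $v$ of $H$ above $S$. The completion $\Alm$ is $\ad \rho_{\lambda}$, and $\varphi$ generates $\Hom_{G}(\Alm,U \otimes \Olm)$.

Write $q = \ell^{-1}\log : U \otimes \Zl \to \O_{H} \otimes \Zl$, and extend $q$ linearly over $\Olm$.

\begin{proposition} \label{prop:units}
The module $\Hom_{G}(\Alm,\O_{H} \otimes \Olm)$ is free of rank four over $\Olm$, and
$$\Phi \cong \Hom_{G}(\Alm,\O_{H} \otimes \Olm) \big/ \Olm \cdot q\varphi.$$
\end{proposition}
\begin{proof}
The module is torsion-free, and its rank is given by the normal basis theorem. Let $\X$ be the Galois group of the maximal abelian pro-$\ell$ extension of $H$ unramified outside $\Sigma$. By our assumptions this extension is unramified outside $\ell$, and $\ell^{-1}\log$ identifies the principal units of $H \otimes \Q_{\ell}$ with $\O_{H} \otimes \Zl$. Class field theory gives an exact sequence
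\begin{equation} \label{eq:cft}
U \otimes \Zl \overset{q}{\longrightarrow} \O_{H} \otimes \Zl \longrightarrow \X \longrightarrow 0,
\end{equation}
in which the factor $\O_{H,v}$ maps onto the inertia group at $v \mid \ell$.

Since $\ell \nmid \#G$, invariants and coinvariants under $G$ agree and are exact. Thus for any finitely generated $\Zl[G]$-module $\Y$ and any finite $B$,
\begin{equation} \label{eq:adjoint}
\Hom_{G}(\Y,\Alm \otimes B) \cong \Hom_{\Olm}\bigl(\Hom_{G}(\Alm,\Y \otimes \Olm),B\bigr).
\end{equation}
For $\Y = \X$, inflation and restriction identify the left side with $H^{1}(\GS,\Alm \otimes B)$. By (\ref{eq:tangent}) we get $\Phi \cong \Hom_{G}(\Alm,\X \otimes \Olm)$, and the proposition follows from (\ref{eq:cft}).
\end{proof}

\section{Logarithms at many primes} \label{s3}

\subsection{Statement and reductions} \label{s31}

In this section $H$ is any finite Galois extension of $\Q$ and $K$ is any number field. Let $\xi \in \O_{H}^{\times} \otimes \O$ be an element of infinite order. For primes $v$ of $H$ and $\lambda$ of $K$ above $\ell$, the logarithm at $v$ extends linearly to give
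$$\log_{v,\lambda}\xi \in H_{v} \otimes_{\Q_{\ell}} K_{\lambda}.$$
Let $\LL_{m}(\xi)$ be the set of $\ell$ such that $\log_{v,\lambda}\xi \in \ell^{m}(\O_{H,v} \otimes_{\Zl} \Olm)$ for some $v$ and $\lambda$.

\begin{proposition} \label{prop:logs}
There is a constant $C(\xi)$ such that, for all $m \geq 2$, the set $\LL_{m}(\xi)$ has upper density at most $C(\xi)\,(\log m/m)^{1/([K:\Q]+1)}$.
\end{proposition}

Replacing $\xi$ by a non-zero integer multiple can only enlarge $\LL_{m}(\xi)$. Using a shortest expression for $\xi$ in $\O_{H}^{\times} \otimes K$, we may thus assume that
\begin{equation} \label{eq:xi}
\xi = \alpha_{1} \otimes \beta_{1} + \cdots + \alpha_{n} \otimes \beta_{n},
\end{equation}
where the units $\alpha_{i}$ are multiplicatively independent and the $\beta_{i} \in \O$ are linearly independent over $\Q$. In particular $1 \leq n \leq [K:\Q]$.

Let $F$ be a number field containing $H$ and $K$. Let $\ell \in \LL_{m}(\xi)$ be odd, unramified in $F$ and prime to $\beta_{n}$, with $v$ and $\lambda$ as in the definition. Choose a prime $\fl$ of $F$ above $\lambda$, and let $\fo$ be the ring of integers of $F_{\fl}$. For some $\sigma \in \Gal(H/\Q)$, the embedding $\sigma : H \to F_{\fl}$ induces $v$. Let $\sigma'$ be $\sigma$ followed by the Frobenius of $F_{\fl}$; it also induces $v$. Hence both $\sum \beta_{i}\log \sigma\alpha_{i}$ and $\sum \beta_{i}\log \sigma'\alpha_{i}$ lie in $\ell^{m}\fo$.

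There are finitely many pairs $(\sigma,\sigma')$, so it is enough to treat the set $\LL$ of primes giving one fixed pair. Write $\alpha_{i}'$ for $\sigma'\alpha_{i}$, and rename $\sigma\alpha_{i}$ as $\alpha_{i}$. For $\ell \in \LL$ we then have
\begin{equation} \label{eq:hyp}
\gamma_{i} := \alpha_{i}^{\ell}/\alpha_{i}' \in 1+\ell\fo, \qquad
\sum_{i=1}^{n} \beta_{i}\log \gamma_{i} \in \ell^{m}\fo.
\end{equation}

\subsection{The matrix} \label{s32}

Put $d=n+1$ and $\GG = \Ga \times \Gm^{n}$, with coordinates $X,Y_{1},\ldots,Y_{n}$. We write the group law multiplicatively. The invariant derivations
$$\partial_{0} = \frac{\partial}{\partial X}, \qquad
\partial_{i} = \beta_{n}Y_{i}\frac{\partial}{\partial Y_{i}} - \beta_{i}Y_{n}\frac{\partial}{\partial Y_{n}} \quad (1 \leq i < n)$$
span a hyperplane $\W \subseteq \Lie \GG$. It is the sum of $\Lie \Ga$ and the hyperplane $\sum \beta_{i}y_{i}=0$ of $\Lie \Gm^{n}$. For $\tau = (\tau_{0},\ldots,\tau_{n-1})$ we use the usual notation $\partial^{\tau}$ and $|\tau|$.

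We need the following form of Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Philippon}; see also \cite[Chapter 8]{Waldschmidt}. We have absorbed the factorials into the constant, and bounded the degree of the subtorus below by $1$.

\begin{theorem}[Philippon] \label{thm:zero}
There is an integer $c_{n} \geq 1$ with the following property. Let $L,J,T$ be positive integers, and let $\Omega \subseteq \GG(\C)$ be a finite set containing the identity. Let $Q$ be a non-zero polynomial of degree at most $L$ in $X$ and at most $J$ in each $Y_{i}$. Suppose that $\partial^{\tau}Q$ vanishes at every product of $d$ elements of $\Omega$ whenever $|\tau| \leq dT$. Then there is a subgroup $\GG' = \Ga^{e} \times \T' \neq \GG$, with $e \in \{0,1\}$ and $\T'$ a subtorus of $\Gm^{n}$, such that
\begin{equation} \label{eq:zero}
T^{t} \cdot \#(\Omega\GG'/\GG') \leq c_{n}L^{1-e}J^{n-\dim \T'}, \qquad t = \dim \W/(\W \cap \Lie \GG').
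\end{equation}
\end{theorem}

It suffices to prove Proposition~\ref{prop:logs} for large $m$. Put
$$A = 32c_{n}d(2d)^{n}, \quad T = \lfloor m/d \rfloor, \quad s = dT, \quad
\eta = \left(\frac{\log T}{T}\right)^{1/d}, \quad J = \lceil \eta T \rceil.$$
For $m$ large in terms of $n$ we have $\eta \leq 1/2$ and $J \leq 2\eta T \leq T$, and also
\begin{equation} \label{eq:param}
(T/J)^{n} \leq \eta^{-n} = \frac{\eta T}{\log T} < \frac{T}{A}.
\end{equation}
Now fix $m$, and let $x$ be an integer which is sufficiently large in terms of $m$ and $\xi$. Put
$$h = \lfloor \eta x \rfloor, \qquad L = \left\lfloor \frac{A^{2}x\,(T/J)^{n}}{2c_{n}} \right\rfloor, \qquad M = LJ^{n}.$$
Then
\begin{equation} \label{eq:M}
\frac{A^{2}xT^{n}}{4c_{n}} \leq M \leq \frac{A^{2}xT^{n}}{2c_{n}}.
\end{equation}

For $i = ah+b$ with $0 \leq b < h$, define Matveev's polynomial
$$\Delta_{i}(X) = \binom{X}{h}^{a}\binom{X}{b}.$$
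It has degree $i$, and its coefficients are integral at all primes larger than $h$. Put $\nu = \lcm(1,\ldots,h)$, so that $\nu \leq 4^{h}$.

\begin{lemma} \label{lemma:matveev}
Let $u$ be an integer with $0 \leq u \leq dAx$. For $i<L$ and $r \geq 0$, the number $\nu^{r}\Delta_{i}^{(r)}(u)$ is an integer, and
$$\bigl|\Delta_{i}^{(r)}(u)\bigr| \leq r!\,\bigl(3+3dAx/h\bigr)^{L+h}.$$
\end{lemma}
\begin{proof}
For $1 \leq j \leq h$ we have $\binom{Z}{j} = \pm\frac{Z}{j}\prod_{0<j'<j}(1-Z/j')$, so that $\binom{\nu Z}{j} \in \Z[Z]$. The identity $\binom{u+Z}{b} = \sum_{j}\binom{u}{b-j}\binom{Z}{j}$ then shows that $\Delta_{i}(u+\nu Z) \in \Z[Z]$. This gives the first claim. On the circle $|X-u|=1$ we have, for $b \leq h$,
$$\left|\binom{X}{b}\right| \leq \frac{(dAx+h)^{b}}{b!} \leq \frac{(dAx+h)^{h}}{h!} \leq (3+3dAx/h)^{h}.$$
The second claim follows from Cauchy's inequality.
\end{proof}

Define a homomorphism $P : \Z^{2} \to \GG(F)$ by
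$$P(u,w) = \bigl(u,\ \alpha_{1}^{u}(\alpha_{1}')^{-w},\ \ldots,\ \alpha_{n}^{u}(\alpha_{n}')^{-w}\bigr).$$
It does not depend on $\ell$, but for every $\ell \in \LL$ the point $P(\ell,1) = (\ell,\gamma_{1},\ldots,\gamma_{n})$ is $\fl$-adically close to the identity. Let $\M$ be the matrix with entries
$$\nu^{s}\,\partial^{\tau}\bigl(\Delta_{i}(X)Y_{1}^{j_{1}} \cdots Y_{n}^{j_{n}}\bigr)\bigl(P(u,w)\bigr).$$
Its $M$ columns are indexed by $0 \leq i < L$ and $0 \leq j_{1},\ldots,j_{n} < J$. Its rows are indexed by
$$0 \leq u \leq dAx, \qquad 0 \leq w \leq dA, \qquad |\tau| \leq s.$$
Explicitly, an entry equals
\begin{equation} \label{eq:entry}
\nu^{s}\Delta_{i}^{(\tau_{0})}(u) \prod_{r=1}^{n-1}(\beta_{n}j_{r}-\beta_{r}j_{n})^{\tau_{r}} \prod_{r=1}^{n}\bigl(\alpha_{r}^{u}(\alpha_{r}')^{-w}\bigr)^{j_{r}}.
\end{equation}
By Lemma~\ref{lemma:matveev} it lies in $\O_{F}$.

\subsection{The rank in characteristic zero} \label{s33}

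\begin{lemma} \label{lemma:rank}
The matrix $\M$ has rank $M$.
\end{lemma}
\begin{proof}
Embed $F$ in $\C$. A relation among the columns gives a non-zero polynomial $Q$ satisfying the hypotheses of Theorem~\ref{thm:zero} with
$$\Omega = \{P(u,w) \,;\, 0 \leq u \leq Ax,\ 0 \leq w \leq A\}.$$
We show that no subgroup $\GG'$ satisfies (\ref{eq:zero}).

Suppose that $\GG'$ is trivial. Then $t=n$. Since $\alpha_{1}'$ has infinite order, $P$ is injective, and so $\#\Omega \geq A^{2}x$. Thus (\ref{eq:zero}) gives $A^{2}xT^{n} \leq c_{n}M$, contrary to (\ref{eq:M}).

Suppose that $e=0$ and $r = \dim \T' \geq 1$. The space $\Lie \T'$ contains a non-zero rational vector, and the $\beta_{i}$ are linearly independent over $\Q$. Hence $\Lie \GG' \not\subseteq \W$, and $t = n-r+1$. The first coordinate shows that $\#(\Omega\GG'/\GG') \geq Ax$. By (\ref{eq:zero}) and (\ref{eq:M}),
$$T^{n-r+1}Ax \leq c_{n}MJ^{-r} \leq A^{2}xT^{n}J^{-r}.$$
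So $T \leq A(T/J)^{r} \leq A(T/J)^{n}$, contrary to (\ref{eq:param}).

Suppose finally that $e=1$. Then some non-trivial character of $\Gm^{n}$ is trivial on $\T'$. Its value at $(\alpha_{1},\ldots,\alpha_{n})$ has infinite order, so the points $P(u,0)$ are distinct modulo $\GG'$. Now (\ref{eq:zero}) gives $Ax \leq c_{n}J^{n}$, which fails for large $x$.
\end{proof}

\subsection{The rank modulo $\ell^{s}$} \label{s34}

\begin{lemma} \label{lemma:div}
Let $\ell \in \LL$ with $x/2 < \ell \leq x$. Every $M \times M$ minor of $\M$ has $\fl$-adic valuation at least $sM/2$.
\end{lemma}
\begin{proof}
Since $\ell > h$, the polynomials indexing the columns lie in $\fo[X,Y_{1},\ldots,Y_{n}]$. Since $x$ is large, $\ell > s+1$. For $z = (z_{0},\ldots,z_{n-1}) \in (\ell\fo)^{n}$ put
$$E(z) = \Bigl(z_{0},\ \exp(\beta_{n}z_{1}),\ \ldots,\ \exp(\beta_{n}z_{n-1}),\ \exp\bigl(-\textstyle\sum_{i=1}^{n-1}\beta_{i}z_{i}\bigr)\Bigr).$$
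This is a homomorphism to $\GG(\fo)$, and it integrates the derivations $\partial_{i}$. For a polynomial $Q$ over $\fo$ and $P_{0} \in \GG(\fo)$, Taylor's formula reads
$$(\partial^{\tau}Q)\bigl(P_{0}E(z)\bigr) = \sum_{\mu} (\partial^{\tau+\mu}Q)(P_{0})\,\frac{z^{\mu}}{\mu!}.$$
Each $z^{\mu}/\mu!$ lies in $\fo$. Its valuation is at least $|\mu|$ if $|\mu| < \ell$. If $|\mu| \geq \ell$, it is at least $|\mu|-(|\mu|-1)/(\ell-1) \geq \ell-1 > s$. Therefore
\begin{equation} \label{eq:taylor}
(\partial^{\tau}Q)\bigl(P_{0}E(z)\bigr) \equiv \sum_{|\mu|<s} (\partial^{\tau+\mu}Q)(P_{0})\,\frac{z^{\mu}}{\mu!} \pmod{\ell^{s}}.
\end{equation}

Take $z_{0}=\ell$, and $z_{i} = \beta_{n}^{-1}\log \gamma_{i}$ for $1 \leq i < n$. Then $E(z)$ and $P(\ell,1)$ agree except in the last coordinate, where they are congruent modulo $\ell^{m}$ by (\ref{eq:hyp}). As $s \leq m$, we get
\begin{equation} \label{eq:chain}
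P(u+r\ell,w+r) \equiv P(u,w)E(rz) \pmod{\ell^{s}}
\end{equation}
for all integers $r$.

Divide the rectangle $0 \leq u \leq dAx$, $0 \leq w \leq dA$ into maximal chains under $(u,w) \mapsto (u+\ell,w+1)$. The first element of a chain has $u<\ell$ or $w=0$. So the number of chains is at most
$$\ell(dA+1)+dAx+1 \leq 4dAx.$$
Consider a chain with first element $(u,w)$. By (\ref{eq:taylor}) and (\ref{eq:chain}), every row of $\M$ belonging to it is congruent modulo $\ell^{s}$ to an $\fo$-linear combination of the vectors
$$\bigl((\partial^{\mu}Q)(P(u,w))\bigr)_{Q} \in \fo^{M}, \qquad |\mu| < 2s,$$
where $Q$ runs through the polynomials indexing the columns. There are at most $(2s)^{n}$ such vectors.

It follows that $\M = \M_{0}+\ell^{s}\M_{1}$, where both matrices have entries in $\fo$ and $\M_{0}$ has rank at most
$$4dAx(2dT)^{n} = \frac{A^{2}xT^{n}}{8c_{n}} \leq \frac{M}{2}.$$
Expand an $M \times M$ minor multilinearly in its rows. Each non-zero term takes at least $M/2$ rows from $\ell^{s}\M_{1}$, and the lemma follows.
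\end{proof}

\subsection{Proof of Proposition~\ref{prop:logs}} \label{s35}

Implied constants here depend only on $\xi$ and the fields $H$, $K$, $F$. By Lemma~\ref{lemma:rank}, $\M$ has a non-zero $M \times M$ minor $D \in \O_{F}$. By (\ref{eq:entry}) and Lemma~\ref{lemma:matveev}, every conjugate of every entry of $\M$ has absolute value at most $\exp(Z)$, where
$$Z \ll sh + (L+h)\log(3+3dAx/h) + Jx + s\log(2sJ).$$
We have $h \leq \eta x$ and $J \leq 2\eta T$. By (\ref{eq:param}) we also have $L \ll \eta Tx/\log T$, and $\log(3+3dAx/h) \ll \log T$. The last term does not depend on $x$. Hence $Z \ll \eta Tx$ for large $x$, and likewise $\log M \ll \eta Tx$. Each conjugate of $D$ is at most $M!\exp(MZ)$ in absolute value, so
$$\log |\mathrm{N}_{F/\Q}D| \ll M\eta Tx.$$
On the other hand, Lemma~\ref{lemma:div} gives
$$\log |\mathrm{N}_{F/\Q}D| \geq \frac{sM}{2}\sum_{\ell \in \LL,\ x/2 < \ell \leq x} \log \ell.$$
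Thus the sum is $O(\eta x)$ for all large $x$. Summing over dyadic intervals and using the prime number theorem, we find that $\LL$ has upper density $O(\eta)$. Since $\eta \ll (\log m/m)^{1/(n+1)}$ and $n \leq [K:\Q]$, the proposition follows. \qed

\begin{remark}
The term $Jx$ comes from the heights of the $\alpha_{i}$, and it is overcome only by taking $m$ large in terms of those heights. This is why the method does not reach unobstructedness, which corresponds to $m=2$.
\end{remark}

\section{Modular deformation problems} \label{s4}

\subsection{Proof of Theorem~\ref{mt1}} \label{s41}

We use the notation and assumptions of Section~\ref{s22}. Fix $y \in \A$ such that $\xi = \varphi(y)$ has infinite order. Write a multiple of $\xi$ in the form (\ref{eq:xi}). By \cite{Brumer}, the $\ell$-adic logarithms of multiplicatively independent units are linearly independent over $\bar{\Q}$. Hence $q\varphi \neq 0$.

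Let $m_{\lambda}$ be the largest integer such that $\ell^{m_{\lambda}}$ divides $q\varphi$ in $\Hom_{G}(\Alm,\O_{H} \otimes \Olm)$. Proposition~\ref{prop:units} gives $\Phi \cong \Olm^{3} \oplus \O/\lambda^{m_{\lambda}}$, and (\ref{eq:main}) follows from Proposition~\ref{prop:ring}. If $m_{\lambda} \geq m$, then evaluating $q\varphi$ at $y$ shows that $\ell \in \LL_{m}(\xi)$. The density bound now follows from Proposition~\ref{prop:logs}. \qed

\subsection{Hida families} \label{s42}

We now prove Theorem~\ref{mt2}. Let $\lambda$ be as in Section~\ref{s22}, with $\ell$ regular, and let $\alpha,\beta$ be the roots of the Hecke polynomial at $\ell$. They are roots of unity of bounded order, so we may assume that they are distinct modulo $\lambda$. Let $v$ be the prime of $H$ determined by $G_{\ell}$, and let $G_{v} \subseteq G$ be its decomposition group. Let $\Lambda \subseteq K^{2}$ be the $\beta$-eigenline of Frobenius, and put
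$$V = \Hom(K^{2},\Lambda) \subseteq \ad \rho.$$

The map $\varphi$ is non-zero on $V$. Indeed, it kills the scalars, because $U \otimes K$ has no $G$-invariants. If it also killed $V$, then its kernel would be the algebra of all endomorphisms preserving $\Lambda$. This kernel is $G$-stable, so $\Lambda$ would be stable under $\rho$, which is impossible. We may therefore choose $y_{\Lambda} \in V \cap \A$ such that $\xi_{\Lambda} = \varphi(y_{\Lambda})$ has infinite order. Since $\rho$ has finite image, only finitely many lines $\Lambda$ occur as $\ell$ varies.

Let $R^{\mathrm{ord}}$ be the quotient of $R_{\lambda}$ classifying deformations whose restriction to $G_{\ell}$ has a free unramified quotient of rank one, on which Frobenius acts by a lift of $\alpha$ modulo $\lambda$. The representation $\rho_{\lambda}$ is such a deformation. Let $\Phi^{\mathrm{ord}}$ be the cotangent module of $R^{\mathrm{ord}}$ at this point, and put $V_{\lambda} = (V \cap \A) \otimes_{\O} \Olm$.

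If a deformation of $\rho_{\lambda}$ to $\Olm \oplus B$ is of this kind, then its cocycle maps the inertia group at $v$ into $V_{\lambda} \otimes B$. Now $\O_{H} \otimes \Zl$ is induced from the $G_{v}$-module $\O_{H,v}$, so that
$$\Hom_{G}(\Alm,\O_{H} \otimes \Olm) = \Hom_{G_{v}}(\Alm,\O_{H,v} \otimes_{\Zl} \Olm).$$
Under (\ref{eq:adjoint}), the condition on inertia says that the corresponding map from this module to $B$ factors through restriction to $V_{\lambda}$. By Proposition~\ref{prop:units}, $\Phi^{\mathrm{ord}}$ is therefore a quotient of
$$\Hom_{G_{v}}(V_{\lambda},\O_{H,v} \otimes_{\Zl} \Olm)\big/\Olm \cdot (\ell^{-1}\log_{v,\lambda} \circ\, \varphi)|_{V_{\lambda}}.$$
The numerator is free of rank two.

Suppose that $\ell \notin \LL_{m+1}(\xi_{\Lambda})$. Then the relation is not divisible by $\ell^{m}$. So $\Phi^{\mathrm{ord}}$ has two generators, the second of which is killed by $\ell^{m-1}$. Lifting them, we see that $R^{\mathrm{ord}}$ is a quotient of $\Olm[[T_{1},T_{2}]]/(g)$ for some
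$$g \equiv \ell^{m-1}T_{2} \pmod{(T_{1},T_{2})^{2}}.$$

Let $\T$ be the reduced local component at $f_{\alpha}$ of the ordinary Hecke algebra. By the work of Hida and Wiles \cite{Hida,Wiles}, $\T$ is finite and torsion-free over a power series ring in one variable over $\Olm$, and its Galois representation makes it a quotient of $R^{\mathrm{ord}}$. Here we use that $\rhob_{\lambda}$ is absolutely irreducible and that $\alpha \not\equiv \beta$. Every component of $\T$ has dimension two, so distinct minimal primes of $\T$ give distinct irreducible factors of $g$. By Remark~\ref{rmk:mult} there are at most $m$ of them. Proposition~\ref{prop:logs}, applied to the finitely many $\xi_{\Lambda}$, completes the proof. \qed

\subsection{Weight two} \label{s43}

Finally we prove Theorem~\ref{mt3}. Let $k=2$ and put
$$W = \ad^{0}\!\rho_{\lambda}(1) \otimes K_{\lambda}/\Olm.$$
For almost all $\lambda$, the following facts are established in \cite[Propositions 2.2, 3.2, 4.4 and 5.3, and Section 5.3]{Weston}, the second by means of \cite{DFG}:
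\begin{enumerate}
\item $H^{0}(G_{p},\ad \rhob_{\lambda}(1))=0$ for every prime $p \in S$;
\item the Bloch--Kato Selmer group $H^{1}_{f}(\Q,W)$ vanishes;
\item $H^{0}(G_{\ell},\ad \rhob_{\lambda}(1))=0$ unless $a_{\ell}^{2} \equiv \omega(\ell) \pmod{\lambda}$.
\end{enumerate}
We may assume that $\ell \geq 5$ and that $\ell \nmid p-1$ for all $p \in S$. Then $H^{2}(\GS,\Olm)=0$, so the obstruction module is $H^{2}(\GS,\ad^{0}\!\rho_{\lambda})$.

A class in $H^{1}(\GS,W)$ which is locally trivial at every place of $\Sigma$ lies in $H^{1}_{f}(\Q,W)$, and so vanishes by (2). By Poitou--Tate duality and (1), the obstruction module therefore embeds in the Pontryagin dual of $H^{0}(G_{\ell},W)$. By (3) we may assume that $a_{\ell}$ is a unit at $\lambda$.

Let $\alpha$ be the unit root of $X^{2}-a_{\ell}X+\ell\omega(\ell)$ and let $\beta$ be the other root. The representation $\rho_{\lambda}|_{G_{\ell}}$ is ordinary. Hence $W$ has a filtration whose three graded pieces are copies of $K_{\lambda}/\Olm$, with characters $\varepsilon^{2}\chi^{-1}$, $\varepsilon$ and $\chi$. Here $\varepsilon$ is the cyclotomic character, and $\chi$ is the unramified character sending Frobenius to $\alpha^{2}/\omega(\ell)$. The first two pieces have no invariants under inertia, because $\ell \geq 5$. So $H^{0}(G_{\ell},W)$ embeds in the kernel of $\alpha^{2}-\omega(\ell)$ on $K_{\lambda}/\Olm$. Now
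$$\bigl(\alpha^{2}-\omega(\ell)\bigr)\bigl(\beta^{2}-\omega(\ell)\bigr) = \omega(\ell)\bigl((\ell+1)^{2}\omega(\ell)-a_{\ell}^{2}\bigr).$$
Every conjugate of $a_{\ell}$ has absolute value at most $2\sqrt{\ell} < \ell+1$. The right side is thus a non-zero element of $\O$ whose conjugates have absolute value at most $2(\ell+1)^{2}$.

It follows that the obstruction module is cyclic, and that its length $m_{\lambda}$ satisfies
$$\ell^{m_{\lambda}} \leq \bigl(2(\ell+1)^{2}\bigr)^{[K:\Q]}.$$
For large $\ell$ this forces $m_{\lambda} \leq 2[K:\Q]$. Proposition~\ref{prop:ring} now gives (\ref{eq:main}). \qed

\end{document}
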